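# A SHORT PROOF OF ASYMPTOTIC NORMALITY IN GENERALIZED FUNCTIONAL LINEAR MODELS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Müller and Stadtmüller (2005) that the standardized quadratic distance between estimated and true parameters in a generalized functional linear model is asymptotically normal. The proof works with the distance itself instead of its square. The normal limit then follows from one Lindeberg replacement, and the linearization of the estimating equation is governed by a single fourth moment. No martingales or random matrix inverses are needed, the eighth-order sum in the original hypotheses is dropped, and the existence of the estimator is proved along the way.

Two properties used in the original proofs are absent from the original list of hypotheses. We assume weakened forms of both, and show by examples that the theorem is false if either is omitted.

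**1. Introduction.** Regression of a scalar response on a random curve is often carried out by expanding the curve in a basis and fitting a quasi-likelihood model to the first $p$ coefficients. Tests and confidence bands then require a limit theorem in which $p$ grows with the sample size. Such a result is Theorem 4.1 of Müller and Stadtmüller (2005), hereafter MS. Its proof inverts the Hessian, splits a quadratic form into three terms, splits the leading term again, and verifies the conditions of a martingale central limit theorem through sums over as many as eight indices.

Martingale arguments for quadratic forms of increasing dimension also appear in Portnoy (1988) and Peng and Schick (2018). Xu, Zhang and Wu (2014) and Pouzo (2015) apply Lindeberg's method to smooth functions of the squared norm, using moments beyond the fourth. Kim, Kaiser and Dai (2024) obtain an analogue of the MS theorem for spatial data, under rate conditions on the smallest eigenvalue of the information matrix. They also point out that MS take consistency for granted.

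Our argument rests on two observations. First, in dimension $d$ the norm of the standardized score lies near $\sqrt d$, where the norm has bounded derivatives. The method of Lindeberg (1922) therefore applies just as it does on the line. Second, each summand of the score is a product of two scalar factors and a vector. Multiplying out leaves four remainders, each controlled by the same fourth moment.

The tools are known. Replacement with smooth functions of a Hilbert norm goes back at least to Kuelbs and Kurtz (1974), and Lemma 4.1 below also follows from the much deeper bound for balls of Bentkus (2003). Uniform linearization of the standardized score, and the advantage of the square-root scale, are central to Spokoiny (2017), who assumes exponential moments. Lemma 4.2 is the contraction principle [Ledoux and Talagrand (1991), Theorem 4.12], with the proof of Meir and Zhang (2003). Brouwer's theorem was applied to likelihood equations by Aitchison and Silvey (1958). Our contribution is to combine these tools into a short, complete proof. Both lemmas are proved here, so we rely only on Brouwer's theorem and elementary probability.

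Section 2 sets up the model. Section 3 states the theorem and discusses its hypotheses, and Section 4 proves it. The Appendix contains the proofs of the two lemmas, followed by material on the hypotheses that the proof of the theorem does not use.

**2. The model and its estimating equation.** Let $X$ be a centered, square integrable random element of an $L^2$ space, with coefficients $\varepsilon_1,\varepsilon_2,\ldots$ in a fixed orthonormal basis. Let $\beta_1,\beta_2,\ldots$ be the coefficients of the parameter function, let $\beta_0$ be the intercept, and put $\varepsilon_0=1$. For a truncation point $p=p_n$, write

$$d=p+1,\qquad \varepsilon=(\varepsilon_0,\ldots,\varepsilon_p)^T,\qquad \beta=(\beta_0,\ldots,\beta_p)^T,\qquad \eta=\beta^T\varepsilon .$$

Given a link function $g$ and a variance function $\sigma^2$, set

$$\tilde\sigma=\sigma\circ g,\qquad w=g'/\tilde\sigma,\qquad h=g'/\tilde\sigma^2 .$$

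The theorem concerns the truncated models (4) of MS,

$$Y_i=g(\eta_i)+\tilde\sigma(\eta_i)e_i,\qquad \eta_i=\beta^T\varepsilon^{(i)},\qquad i=1,\ldots,n. \tag{1}$$

Here the $(X_i,e_i)$ are independent copies of $(X,e)$, with $\mathbf E(e\mid X)=0$ and $\mathbf E(e^2\mid X)=1$. The law of the standardized error $e$, which MS call $e'$, may depend on $n$. The parameter is estimated by solving

$$U(b):=\sum_{i=1}^n\{Y_i-g(b^T\varepsilon^{(i)})\}\,h(b^T\varepsilon^{(i)})\,\varepsilon^{(i)}=0. \tag{2}$$

As in MS, the matrix $\Gamma=\mathbf E\{w(\eta)^2\varepsilon\varepsilon^T\}$ is assumed positive definite. The estimation error is measured by

$$Q(b)=n(b-\beta)^T\Gamma(b-\beta).$$

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The letter $C$ denotes constants that do not depend on $n$.

**3. Asymptotic inference.** MS assume $\mathbf Ee^4=\mu_4<\infty$ and list four conditions, which in matrix notation read as follows.

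(M1) The link $g$ is strictly monotone, $g'$, $g''$ and $(\sigma^2)'$ are continuous and bounded, and $\sigma\ge\delta>0$.

(M2) $p\to\infty$ and $p^4/n\to0$.

(M3) $\mathbf E\{w(\eta)^4(\varepsilon^T\Gamma^{-1}\varepsilon)^2\}=o(n/p^2)$.

(M4) $\mathbf E\{(w(\eta_1)w(\eta_2)\,\varepsilon^{(1)T}\Gamma^{-1}\varepsilon^{(2)})^4\}=o(n^2p^2)$.

By the Cauchy–Schwarz inequality, (M3) implies (M4).

MS also refer to usual conditions on the link and variance functions, without listing them, and their proofs invoke two further properties. The errors are taken to be independent of the predictors (their Section 7), and $w^2$ is taken to be bounded away from zero (proof of their Corollary 4.2). We need only the following.

(C1) $\mathbf E(|e|^3\mid X)\le C$.

(C2) $\mathbf E\{(\varepsilon^T\Gamma^{-1}\varepsilon)^2\}=o(n/p^2)$.

Condition (C1) holds for errors independent of $X$ with $\mathbf Ee^4=\mu_4$. Condition (C2) is equivalent to (M3) when $w(\eta)^2$ is bounded away from zero.

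THEOREM 3.1. *Assume* (M1), (C1), (C2) *and* $p\to\infty$. *With probability tending to one,* (2) *has a solution $b$ with $Q(b)\le4d$. If $\hat\beta$ solves* (2) *with probability tending to one and $Q(\hat\beta)=O_p(d)$, then*

$$\frac{n(\hat\beta-\beta)^T\Gamma(\hat\beta-\beta)-(p+1)}{\sqrt{2(p+1)}}\xrightarrow{d}N(0,1). \tag{3}$$

*In particular,* (3) *holds for the solution of* (2) *whenever that solution is unique with probability tending to one.*

MS treat the solution as unique. When there are several solutions, the requirement $Q(\hat\beta)=O_p(d)$ loses nothing, because (3) implies it.

The first case of the next corollary is the theorem of MS with their two additional properties made explicit. The second shows that (C2) also covers links whose derivative tends to zero.

COROLLARY 3.1. *Assume* (M1)–(M3), *and let $e$ be independent of $X$ with $\mathbf Ee^4=\mu_4<\infty$. The conclusions of Theorem* 3.1 *hold if either* (a) *$w(\eta)^2$ is bounded away from zero, or* (b) *$X$ is Gaussian and $g'$ has no zeros.*

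Conditions of this kind cannot be avoided, since the statement with only the listed hypotheses is false.

PROPOSITION 3.1. *There are two models satisfying $\mathbf Ee^4=\mu_4<\infty$ and* (M1)–(M4) *in which* (2) *has a unique solution with probability tending to one, and* (3) *fails. In the first, $e$ is independent of $X$ and* (C1) *holds. In the second, $w\equiv1$ and* (C2) *holds.*

**4. Proof of Theorem 3.1 and auxiliary results.** We use two elementary lemmas.

LEMMA 4.1. *For each $n$, let $\xi_1,\ldots,\xi_n$ be i.i.d. centered vectors in $\mathbb R^d$ with covariance $I/n$. If $d\to\infty$ and $n\mathbf E|\xi_1|^3\to0$, then $|\sum_i\xi_i|-\sqrt d\xrightarrow{d}N(0,1/2)$.*

LEMMA 4.2. *Let $e_1,\ldots,e_n$ be independent with mean zero and variance one, and let $B=\{u\in\mathbb R^d:|u|\le R\}$. Suppose that $f_i:B\to\mathbb R$ and $a_i\in\mathbb R^d$ satisfy $f_i(0)=0$ and $|f_i(u)-f_i(v)|\le|a_i^T(u-v)|$ for all $u,v\in B$. Then*

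$$\mathbf E\sup_{u\in B}\Big|\sum_ie_if_i(u)\Big|\le3R\Big(\sum_i|a_i|^2\Big)^{1/2}.$$

To prove the theorem, standardize by putting

$$x_i=n^{-1/2}\Gamma^{-1/2}\varepsilon^{(i)},\qquad w_i=w(\eta_i),\qquad z_i=w_ix_i,$$

$$M=\sum_iz_iz_i^T,\qquad S=\sum_ie_iz_i .$$

Then $\mathbf EM=I$. Moreover $|w_i|\le C$ by (M1), and (C2) says that

$$\kappa:=\sum_i\mathbf E|x_i|^4=o(d^{-2}).$$

In the coordinates $u=n^{1/2}\Gamma^{1/2}(b-\beta)$ we have $Q(b)=|u|^2$, and (2) becomes $\Psi(u)=0$, where $\Psi(u)=n^{-1/2}\Gamma^{-1/2}U(b)$.

*Step 1: The score at the true parameter.* The vectors $e_iz_i$ are i.i.d. and centered, with covariance $I/n$. By (C1) and the Cauchy–Schwarz inequality,

$$\sum_i\mathbf E|e_iz_i|^3\le C\Big(\sum_i\mathbf E|z_i|^2\sum_i\mathbf E|z_i|^4\Big)^{1/2}\le C(d\kappa)^{1/2}\to0 .$$

Lemma 4.1 gives

$$|S|-\sqrt d\xrightarrow{d}N(0,1/2). \tag{4}$$

*Step 2: Linearization.* Fix $K\ge2$, and let $R=K\sqrt d$ and $B=\{|u|\le R\}$. We claim that

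$$r_n:=\sup_{u\in B}|\Psi(u)-(S-u)|\xrightarrow{p}0. \tag{5}$$

Put $\Delta=R^4\sum_i|x_i|^4$. Since $\mathbf E\Delta=K^4d^2\kappa\to0$, we may work on the event $\{\Delta\le1\}$, which depends only on the predictors. For $u\in B$, the numbers $t_i=x_i^Tu$ satisfy $\sum_it_i^4\le\Delta$, and hence $|t_i|\le1$. Define

$$\phi_i(t)=\tilde\sigma(\eta_i)\{h(\eta_i+t)-h(\eta_i)\},\qquad
\psi_i(t)=\frac{g(\eta_i+t)-g(\eta_i)-g'(\eta_i)t}{\tilde\sigma(\eta_i)} .$$

By (M1), $|h'|\le C/\tilde\sigma$, and $\tilde\sigma$ is Lipschitz and at least $\delta$. Thus $\tilde\sigma(\eta_i)\le C\tilde\sigma(\eta_i+t)$ for $|t|\le1$, and on this interval

$$|\phi_i'(t)|\le C,\qquad|\phi_i(t)|\le C|t|,\qquad|\psi_i(t)|\le Ct^2 .$$

With $\phi_i$ and $\psi_i$ evaluated at $t_i$, model (1) gives the identity

$$\Psi(u)=\sum_i(e_i-w_it_i-\psi_i)(w_i+\phi_i)\,x_i .$$

Multiplying out,

$$\Psi(u)-(S-u)=(I-M)u-\sum_i(t_i\phi_i+\psi_i)z_i-\sum_i\phi_i\psi_ix_i+\sum_ie_i\phi_ix_i .$$

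We bound the four terms uniformly on $B$.

(i) Summing the variances of the entries of $M$ gives $\mathbf E\|M-I\|^2\le\sum_i\mathbf E|z_i|^4\le C\kappa$. The first term is therefore at most $R\|M-I\|=o_p(1)$ in norm, and $\|M\|=O_p(1)$.

(ii) For any numbers $c_i$, the Cauchy–Schwarz inequality gives $|\sum_ic_iz_i|^2\le\|M\|\sum_ic_i^2$. Since $|t_i\phi_i+\psi_i|\le Ct_i^2$, the second term is at most $C(\|M\|\Delta)^{1/2}$.

(iii) The third term is at most $C\sum_i|t_i|^3|x_i|\le CR^3\sum_i|x_i|^4\le C\Delta$.

(iv) Condition on the predictors, and apply Lemma 4.2 to the $k$th coordinate of the fourth term, with $f_i(u)=x_{ik}\phi_i(x_i^Tu)$ and $a_i=Cx_{ik}x_i$. Summing over $k$ bounds the conditional mean of the supremum of its norm by

$$CR\sum_{k=0}^p\Big(\sum_ix_{ik}^2|x_i|^2\Big)^{1/2}\le CR\sqrt d\,\Big(\sum_i|x_i|^4\Big)^{1/2}\le C\Delta^{1/2}.$$

Since $\Delta\xrightarrow{p}0$, this proves (5).

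*Step 3: Conclusion.* Take $K=2$. By (4) and (5), $|S|+r_n\le R$ with probability tending to one. On that event the continuous map $u\mapsto u+\Psi(u)$ sends $B$ into itself. By Brouwer's theorem it has a fixed point, which gives a solution of (2) with $Q\le4d$.

Now let $\hat u$ correspond to an estimator $\hat\beta$ as in the theorem. For any $K$, if $\Psi(\hat u)=0$ and $\hat u\in B$, then $|\hat u-S|\le r_n$. Since $|\hat u|=O_p(\sqrt d)$ and $K$ is arbitrary, $|\hat u-S|\xrightarrow{p}0$. Thus (4) holds with $\hat u$ in place of $S$, and

$$\frac{Q(\hat\beta)-d}{\sqrt{2d}}=(|\hat u|-\sqrt d)\,\frac{|\hat u|+\sqrt d}{\sqrt{2d}}\xrightarrow{d}N(0,1),$$

because the last factor tends to $\sqrt2$ in probability. $\square$

## APPENDIX

PROOF OF LEMMA 4.1. Let $f$ be smooth with compact support, and put $F(v)=f(|v|-\sqrt d)$. For large $d$, $F$ vanishes on the unit ball and is smooth. Along a line $v+sa$ with $|a|=1$, the function $r(s)=|v+sa|$ satisfies

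$$|r'|\le1,\qquad r''=(1-r'^2)/r,\qquad r'''=-3r'r''/r .$$

These derivatives are at most $3$ in absolute value where $r\ge1$. Hence the third derivative of $F$ along any such line is bounded by a constant $C_f$ that does not depend on $d$.

Replace the $\xi_i$, one at a time, by independent $N(0,I/n)$ vectors $\gamma_i$, and let $G=\sum_i\gamma_i$. At each replacement, expand $F$ to second order about the sum of the other $n-1$ vectors. The terms of order at most two have equal expectations, so

$$\Big|\mathbf EF\Big(\sum_i\xi_i\Big)-\mathbf EF(G)\Big|\le C_f\,n\,(\mathbf E|\xi_1|^3+\mathbf E|\gamma_1|^3).$$

This tends to zero, since $\mathbf E|\gamma_1|^3\le(\mathbf E|\gamma_1|^4)^{3/4}\le3(d/n)^{3/2}\le3\mathbf E|\xi_1|^3$. Finally, $|G|^2$ has the $\chi^2_d$ distribution, so the classical central limit theorem gives

$$|G|-\sqrt d=\frac{|G|^2-d}{|G|+\sqrt d}\xrightarrow{d}N(0,1/2).\qquad\square$$

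PROOF OF LEMMA 4.2. Let $s_i=e_i-e_i^*$, where $(e_i^*)$ is an independent copy of $(e_i)$. By Jensen's inequality, $\mathbf E\sup_B\sum_ie_if_i\le\mathbf E\sup_B\sum_is_if_i$. For any bounded function $H$ on $B$ and any real $s$,

$$\sup_B(H+sf_i)+\sup_B(H-sf_i)\le\sup_{u,v\in B}\{H(u)+H(v)+|s\,a_i^T(u-v)|\}.$$

By symmetry in $u$ and $v$, the absolute value can be removed. The right side therefore equals the left side with $f_i(u)$ replaced by $a_i^Tu$.

Each $s_i$ is symmetric and independent of the others, so this replacement cannot decrease $\mathbf E\sup_B\sum_js_jf_j$. After $n$ replacements we reach

$$R\,\mathbf E\Big|\sum_is_ia_i\Big|\le R\Big(2\sum_i|a_i|^2\Big)^{1/2}.$$

The same bound holds for the functions $-f_i$. Both suprema are nonnegative because $f_i(0)=0$, and adding the two bounds proves the lemma. $\square$

This completes the proof of Theorem 3.1. The remaining arguments concern its hypotheses.

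PROOF OF COROLLARY 3.1. Condition (C1) is immediate, and so is (C2) in case (a).

In case (b), the variables $\eta$ are tight as $p$ varies, and $w$ is continuous with no zeros. Hence for some $c>0$ the event $A=\{w(\eta)^2<c\}$ has probability at most $1/12$ for all $p$. Every linear form $V=a^T\varepsilon$ is normal, so $\mathbf EV^4\le3(\mathbf EV^2)^2$. By the Cauchy–Schwarz inequality, $\mathbf E(V^2\mathbb 1_A)\le\mathbf EV^2/2$.

It follows that $\Gamma\ge(c/2)\Sigma$, where $\Sigma=\mathbf E\varepsilon\varepsilon^T$. The same fourth moment bound, applied to the coordinates of $\Sigma^{-1/2}\varepsilon$, gives $\mathbf E\{(\varepsilon^T\Gamma^{-1}\varepsilon)^2\}\le Cd^2$. This is $o(n/p^2)$ by (M2). $\square$

PROOF OF PROPOSITION 3.1. Both models use the same predictor. Let $P(J=j)=2^{-j}$ for $j\ge1$, and put

$$\varepsilon_j=j(\mathbb 1_{\{J>j\}}-\mathbb 1_{\{J=j\}}),\qquad\beta_0=2,\qquad\beta_j=1/j,\qquad\sigma\equiv1,\qquad p=\lfloor\log_3n\rfloor .$$

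Then $\mathbf E\varepsilon_j=0$, $\sum\mathbf E\varepsilon_j^2<\infty$, $\sum\beta_j^2<\infty$, and (M2) holds.

Consider the $d$ cells $\{J=1\},\ldots,\{J=p\},\{J>p\}$, with probabilities $q_1,\ldots,q_d$. The variables $\varepsilon_0,\ldots,\varepsilon_p$ are orthogonal and form a basis of the functions constant on cells. On cell $k$, the linear predictor equals $m_k$, where $m_k=k$ for $k\le p$ and $m_d=p+2$.

In both models $g'>0$ and $g$ maps onto $\mathbb R$. In the basis of cell indicators, $\Gamma$ is diagonal with entries $q_kg'(m_k)^2$. The left side of (M3) is therefore $\sum_k1/q_k\le3\cdot2^p=o(n/p^2)$, so (M3) and (M4) hold.

Let $N_k$ be the number of observations in cell $k$, and let $\bar e_k$ be their mean error, taken as zero for an empty cell. Then $\mathbf E(N_k\bar e_k^2)\le1$. Since $\sum_k(nq_k)^{-1}\to0$, Chebyshev's inequality gives $\max_k|N_k/(nq_k)-1|\xrightarrow{p}0$. When no cell is empty, (2) has exactly one solution. Its cell values $m_k+\tau_k$ satisfy

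$$g(m_k+\tau_k)-g(m_k)=\bar e_k,\qquad Q(\hat\beta)=\sum_knq_k\,g'(m_k)^2\tau_k^2 .$$

As (3) implies $Q(\hat\beta)/p\xrightarrow{p}1$, it suffices to contradict this limit.

*First model.* Let $e$ be a symmetric random sign independent of $J$, and let

$$g(0)=0,\qquad g'(t)=\sin^2(\pi t)+\exp(-t^2).$$

Then (M1) holds. Since $g$ increases by more than $1$ on every interval of length $2$, we have $|\tau_k|\le2$. The cells with $k>\sqrt p$ therefore contribute at most $4n\exp(-2p)\to0$ to $Q(\hat\beta)$.

For integers $m\ge1$ and $|s|\le1/2$, we have $g'(m+s)\ge\exp(-3)\,g'(m)$. Indeed, if $|s|\le1/m$ then $(m+s)^2\le m^2+3$, and otherwise $\sin^2(\pi s)\ge4/m^2\ge\exp(-m^2)$. At least a quarter of the interval between $m_k$ and $m_k+\tau_k$ lies within $1/2$ of $m_k$, so $g'(m_k)|\tau_k|\le C|\bar e_k|$. Consequently, with probability tending to one,

$$Q(\hat\beta)\le C\sum_{k\le\sqrt p}N_k\bar e_k^2+o(1)=O_p(\sqrt p).$$

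*Second model.* Let $g(t)=t$. Given $J=j$, let $e$ take each of the values $\pm(9/5)^{j/2}$ with probability $(5/9)^j/2$, and let $e=0$ otherwise. Then $\mathbf E(e\mid X)=0$, $\mathbf E(e^2\mid X)=1$ and $\mathbf Ee^4=\sum_j(9/10)^j=9$.

The expected number of observations with $J>0.9p$ and $e\ne0$ is $O(3^p\,3.6^{-0.9p})$, which tends to zero because $3.6^{0.9}>3$. Hence, with probability tending to one,

$$Q(\hat\beta)=(1+o_p(1))\sum_{k\le0.9p}N_k\bar e_k^2 .$$

The sum has mean at most $0.9p$, so Markov's inequality rules out $Q(\hat\beta)/p\xrightarrow{p}1$. $\square$
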